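\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
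\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The distribution of torsion on abelian varieties over $p$-adic fields,\\ and a mass formula for Barsotti--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be odd and let $K/\Q_p$ be a finite extension, ramified or not. We determine the distribution of the torsion of a random principally polarized abelian variety over $K$ with prescribed good reduction, in every dimension and at every level: each possible group scheme $A[p^n]$ occurs with probability inversely proportional to its number of automorphisms. The same method gives an analogue of Serre's mass formula for truncated Barsotti--Tate groups. We also compute all moments of the torsion, and evaluate the expected number of rational $(p,\dots,p)$-isogenies and of rational points of order $p$. Finally, when the ramification index is less than $p-1$, we give the distribution of the rational torsion subgroup in closed form.
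\end{abstract}

\section{Introduction}
\subsection{Main results}

Fix an odd prime $p$ and a finite extension $K$ of $\Q_p$. This paper determines how the torsion of an abelian variety with good reduction over $K$ is distributed. Write $\OO$ for the ring of integers, $\pi$ for a uniformizer, $k=\F_q$ for the residue field and $e$ for the ramification index, and put
\[
Q=\#(\OO/p\OO)=q^e,\qquad |\pi|=q^{-1}.
\]
Let $A_0$ be a principally polarized abelian variety of dimension $g$ over $k$. Its principally polarized lifts to $\OO$ are parametrized by $(\pi\OO)^D$, where $D=g(g+1)/2$. By a \emph{random lift} $A$ of $A_0$ we mean one drawn from the Haar probability measure on this set. For $g=1$ this amounts to taking a random Weierstrass equation over $\OO$ with a given smooth reduction. Random lifts of $p$-divisible groups are defined in the same way.

By Hensel's lemma, the prime-to-$p$ torsion of $A$ is that of $A_0$, so only the $p$-power torsion varies. A \emph{finite group scheme} will always be commutative, finite, flat and of $p$-power order. We call it \emph{symplectic} if it is equipped with a perfect alternating pairing to $\Gm$, as $A[p^n]$ is. Isomorphisms of symplectic group schemes are required to preserve the pairing. The distribution is as follows.

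\begin{theorem}\label{thm:law}
Let $V$ be a symplectic group scheme over $\OO$, killed by $p^n$, with $V_k\cong A_0[p^n]$. Then
\[
\Prob\bigl(A[p^n]\cong V\bigr)=\frac{1}{Q^{nD}}\cdot\frac{\#\Aut(A_0[p^n])}{\#\Aut(V)}.
\]
\end{theorem}

Thus the principle of Cohen and Lenstra \cite{CL} holds here exactly, without passing to a limit. Summing over the $V$ with a given generic fibre gives the probability of any prescribed Galois representation on $A[p^n](\overline K)$. Without polarizations, the fact that the probabilities add up to $1$ becomes a mass formula.

\begin{theorem}\label{thm:mass}
Let $H$ run over the isomorphism classes of truncated Barsotti--Tate groups over $\OO$ of level $n$, height $h$ and dimension $d$. Then
\[
\sum_H\frac1{\#\Aut(H)}=\#\Gr(d,h)(\OO/p^n\OO),
\]
where $\Gr(d,h)$ is the Grassmannian of $d$-planes in $h$-space.
\end{theorem}

\paragraph{Motivation.} Gajovi\'c, Radi\v cevi\'c and Verzobio \cite{GRV} asked how often an elliptic curve over $\Q_p$ has a rational torsion point or a rational isogeny. The delicate case is torsion of order $p$, where Hensel's lemma is unavailable. They showed that a curve over $\F_p$ with a rational point of order $p$ keeps such a point on a random lift with probability $1/p$. This is Theorem~\ref{thm:law} for $g=n=1$, $K=\Q_p$ and $V=\mu_p\times\Z/p\Z$. Our aim is to find the general law behind this number.

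\paragraph{Hensel's lemma on average.} To count rational points or subgroups, it is better to use moments than to sum over all $V$. For a finite group scheme $H$ over $\OO$, let $H^\vee$ be its Cartier dual, let $\omega_H$ be its module of invariant differentials, and put
\[
w(H)=\#\omega_{H^\vee}.
\]

\begin{theorem}\label{thm:hensel}
Let $H$ be a finite group scheme over $\OO$.
\begin{enumerate}[label=(\roman*)]
\item Let $\iota_0\colon H_k\to G_0$ be a closed immersion into a $p$-divisible group of dimension $d$ over $k$, and let $G$ be a random lift of $G_0$. The expected number of homomorphisms $H\to G$ lifting $\iota_0$ is $w(H)^{-d}$.
\item Let $\iota_0\colon H_k\to A_0$ be a closed immersion. The expected number of homomorphisms $H\to A$ lifting $\iota_0$ is $m(H,\iota_0)\,w(H)^{-g-1}$. Here $m(H,\iota_0)$ is the weighted number of symplectic extensions of $H$ by $H^\vee$ compatible with $\iota_0$ (Definition~\ref{def:m}).
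\item If $\omega_{H^\vee}$ is a cyclic $\OO$-module, the expectation in (ii) equals $w(H)^{-g}$. This applies whenever $g=1$ or $H$ has order $p$.
\end{enumerate}
\end{theorem}

This gives the expected number of copies of any finite Galois module inside $A(\overline K)$; see Corollary~\ref{cor:moments}.

\paragraph{Isogenies.} A $(p,\dots,p)$-isogeny is the quotient by a Lagrangian subgroup of $A[p]$, that is, an isotropic subgroup of order $p^g$. Let $\Sym_t(\OO)$ denote the symmetric $t\times t$ matrices.

\begin{theorem}\label{thm:iso}
Let $H_0\subset A_0[p]$ be a Lagrangian subgroup scheme. Put $v=g-\dim\Lie H_0$ and $t=\dim\Lie H_0^\vee-v$. The expected number of $K$-rational Lagrangian subgroups of $A[p]$ that specialize to $H_0$ is
\[
Q^{-v(v+1)/2}\int_{\{S\,:\ pS^{-1}\in\pi\Sym_t(\OO)\}}|\det S|^v\,dS,
\]
where $dS$ is the Haar probability measure on $\pi\Sym_t(\OO)$, and the integral is $1$ if $t=0$.
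\end{theorem}

For example, the expected number of rational $p$-isogenies of an elliptic curve is $1+q^{-e}$ if the reduction is ordinary and $1-q^{1-e}$ if it is supersingular.

\paragraph{Rational torsion points.} Let $a=\dim_k\Hom(\alpha_p,A_0)$ be the $a$-number of $A_0$, and put
\[
r=\dim_{\F_p}A_0[p](k),\qquad s=\dim_{\F_p}\Hom_{\Gal(\overline K/K)}\bigl(A_0[p](\overline k),\mu_p(\overline K)\bigr).
\]

\begin{theorem}\label{thm:points}\hfill
\begin{enumerate}[label=(\roman*)]
\item For every $K$, the expected number of points of order $p$ in $A(K)$ is
\[
\frac{p^r-1}{Q^g}+(q^a-1)\sum_{\substack{0<i<e\\ i\equiv e\bmod{(p-1)}}}q^{-gi}+(p^s-1).
\]
\item Suppose that $e<p-1$. Then $A(K)[p^\infty]$ injects into $A_0(k)$, and its image contains a given $p$-subgroup $H\subset A_0(k)$ with probability
\[
\left(\frac{\#\wedge^2H}{(\#H)^g}\right)^{[K:\Q_p]}.
\]
In particular, with $\binom rj_p$ the Gaussian binomial coefficient,
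\[
\Prob\bigl(A(K)[p]=0\bigr)=\sum_{j=0}^r(-1)^j\binom rj_p(pQ)^{j(j-1)/2}\,Q^{-gj}.
\]
\end{enumerate}
\end{theorem}

The middle term in (i) is absent over $\Q_p$. It shows that if $e\geq p$ and $A_0$ is not ordinary, then $A(K)$ has a point of order $p$ with probability bounded below independently of $e$, even when $A_0(k)$ has none. Part (i) also holds for Jacobians of random curves (Corollary~\ref{cor:curves}).

\subsection{Previous work on related topics}

\paragraph{Local torsion.} Over unramified $K$, David and Weston \cite[Lemma 3.2]{DW} counted the lifts modulo $p^2$ of an elliptic curve that keep a point of order $p$. Gamzon \cite{Gam} gave upper bounds of this kind for abelian surfaces. Together with \cite{GRV}, these are the closest results known to us. They concern points of order $p$ in dimension at most two.

\paragraph{Finite fields.} Cais, Ellenberg and Zureick-Brown \cite{CEZB} proposed a model for random $p$-divisible groups over $k$, and Achter \cite{Ach} studied the distribution of $A_0[p^n]$ as $A_0$ varies. Our results concern the next step, from $k$ to $\OO$. The factor $\#\Hom(\wedge^2H,K^\times)$ that appears in Proposition~\ref{prop:constant} has a counterpart in the Cohen--Lenstra moments with roots of unity; see \cite{LL} and the references there.

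\paragraph{Mass formulas.} Serre \cite{Ser} found the mass of the totally ramified extensions of $K$ of a given degree, and Bhargava \cite{Bha} extended his formula to \'etale algebras. The mass of truncated Barsotti--Tate groups over $k$ was computed by Lopuha\"a-Zwakenberg \cite{LZ}, and we use his result.

\subsection{Strategy and organization of the paper}

\paragraph{Difficulties.} As in \cite{Ser} and \cite{GRV}, we write an expectation as the integral of a Jacobian determinant over a moduli space. Moduli spaces with level structure at $p$ have complicated bad reduction, and no usable equations in general. Moreover, when $e\geq p-1$, Grothendieck--Messing theory does not classify the lifts from $k$ to $\OO$.

\paragraph{Fixing the kernel.} We split the integral according to the isomorphism class of the subgroup scheme \emph{over $\OO$}. In Section~\ref{sec:moduli} we show that once this class is fixed, the moduli space is smooth. In Section~\ref{sec:proofs} we find that the Jacobian has constant absolute value on it, which proves Theorems~\ref{thm:law}--\ref{thm:hensel}. Only square-zero thickenings are used, so ramification causes no trouble. For truncated Barsotti--Tate groups the smoothness is due to Grothendieck and Illusie \cite{Ill}, and to Wedhorn \cite{Wed} with polarizations. We need it for arbitrary finite group schemes, which we resolve by $p$-divisible groups as in \cite{BBM}.

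\paragraph{Final sections.} Section~\ref{sec:iso} proves Theorem~\ref{thm:iso} by showing that the local model of de Jong \cite{dJ} and Rapoport--Zink \cite{RZ} has the correct volume. Section~\ref{sec:points} proves Theorem~\ref{thm:points}, and Section~\ref{sec:compl} treats general moments and Jacobians. We do not treat $p=2$ or bad reduction.

\section{Preliminaries}\label{sec:prelim}

All deformation functors are defined on Artinian local $\OO$-algebras $R$ with residue field $k$. Statements over $\OO$ follow by passing to the limit. We write $R[\ve]$ for the dual numbers.

\paragraph{Integration.} A \emph{disc} of dimension $N$ is a formal scheme $Z\cong\Spf\OO[[t_1,\dots,t_N]]$. The Haar probability measure on $Z(\OO)=(\pi\OO)^N$ does not depend on the coordinates, since it induces the uniform measure on each $Z(\OO/\pi^m)$. For $z\in Z(\OO)$, the tangent module $T_zZ$ is the set of lifts of $z$ to $\OO[\ve]$. Jacobian determinants are computed in $\OO$-bases of these modules.

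\begin{lemma}\label{lem:cov}
Let $Z,Z'$ be discs of the same dimension, let $\Omega\subset Z(\OO)$ be open, and let $\Psi\colon\Omega\to Z'(\OO)$ be a $K$-analytic map whose Jacobian determinant $J$ vanishes nowhere. The expected number of preimages of a random point of $Z'(\OO)$ is $\int_\Omega|J|$.
\end{lemma}
\begin{proof}
By \cite[Proposition 7.4.1]{Igu}, $\Omega$ is a countable disjoint union of balls $\Omega_i$ on which $\Psi$ is injective, with image of measure $\int_{\Omega_i}|J|$. Sum over $i$.
\end{proof}

\paragraph{Deformations.} We use the following standard facts from \cite{Mes,BBM}. Let $G$ be a $p$-divisible group over $R$ of dimension $d$ and height $c+d$. Homomorphisms between such groups are determined by their reductions to $k$. Let $R'\to R$ be a surjection whose kernel has square zero, with the trivial divided powers. The covariant Dieudonn\'e crystal gives a free $R'$-module $\DD(G)_{R'}$ of rank $c+d$, compatibly with base change, and there is an exact sequence
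\[
0\to\Fil G\to\DD(G)_R\to\Lie G\to0,\qquad \Fil G=\omega_{G^\vee}.
\]
The functors $\DD$, $\Fil$ and $\Lie$ preserve short exact sequences of $p$-divisible groups. By the Grothendieck--Messing theorem, the lifts of $G$ to $R'$ correspond to the direct summands of $\DD(G)_{R'}$ lifting $\Fil G$, and a homomorphism lifts exactly when it respects these summands.

In particular, a lift of $G$ to $R[\ve]$ has a class $\kappa_G\in\Hom(\Fil G,\Lie G)$, and $f\colon G\to G'$ lifts if and only if
\begin{equation}\label{eq:compat}
\Lie f\circ\kappa_G=\kappa_{G'}\circ\Fil f.
\end{equation}
The deformation space $\Def(G_0)$ of a $p$-divisible group over $k$ is a disc of dimension $cd$. If $f$ is an isogeny with kernel $H$, then $\ker f^\vee=H^\vee$, and so
\begin{equation}\label{eq:coker}
\coker(\Fil f)=\omega_{H^\vee},\qquad \coker\bigl((\Lie f)^{\top}\bigr)=\omega_H.
\end{equation}

\paragraph{Polarizations.} The duality between $\ker f$ and $\ker f^\vee$ is given by $e_f(p^nx,y)=\langle fx,y\rangle_n$, where $p^n$ kills $\ker f$ and $\langle\,,\rangle_n$ is the Cartier pairing on $p^n$-torsion. It satisfies
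\begin{equation}\label{eq:pairing}
e_{f^\vee}(y,x)=e_f(x,y),\qquad e_{-f}=e_f^{-1}.
\end{equation}
A \emph{polarization} of $G$ is an isogeny $\mu\colon G\to G^\vee$ with $\mu^\vee=-\mu$. The pairing $e_\mu$ makes $\ker\mu$ symplectic, and $\mu$ descends to the quotient by a subgroup of $\ker\mu$ exactly when that subgroup is isotropic. If $\lambda$ is a principal polarization, then $e_{p^n\lambda}$ is the Weil pairing on $G[p^n]$.

A polarization induces an alternating form on $\DD(G)$, and it lifts exactly when the lifted filtration is isotropic. Using $\Fil G^\vee=(\Lie G)^*$, the condition over $R[\ve]$ reads:
\begin{equation}\label{eq:sym}
(x,y)\mapsto\langle(\Fil\mu)x,\kappa_Gy\rangle\ \text{ is a symmetric form on }\Fil G.
\end{equation}
By the Serre--Tate theorem \cite[Theorem 1.2.1]{Katz}, deforming $A_0$ with its polarization $\lambda_0$ is the same as deforming $(A_0[p^\infty],\lambda_0)$. The deformation space $\Def(A_0)$ is a disc of dimension $D$, and its $\OO$-points are algebraizable. By \eqref{eq:sym}, its tangent module at $(G,\lambda)$ is
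\begin{equation}\label{eq:tangentA}
\{\beta\circ\Fil\lambda\ :\ \beta\colon(\Lie G)^*\to\Lie G\text{ symmetric}\}.
\end{equation}

\section{Moduli spaces of isogenies with a fixed kernel}\label{sec:moduli}

\subsection{\texorpdfstring{$p$}{p}-divisible groups with a marked subgroup}

\begin{definition}
Let $H$ be a finite group scheme over $\OO$, and let $\iota_0\colon H_k\to G_0$ be a closed immersion into a $p$-divisible group of dimension $d$ and height $c+d$. Let $Z_H(R)$ be the set of pairs $(G,\iota)$, where $G\in\Def(G_0)(R)$ and $\iota\colon H_R\to G$ lifts $\iota_0$.
\end{definition}

By Nakayama's lemma, every such $\iota$ is a closed immersion. The functor $Z_H$ is pro-representable: it is the completion at $\iota_0$ of the scheme of homomorphisms from $H$ to the $p^n$-torsion of the universal deformation, for large $n$.

\begin{proposition}\label{prop:key}
The space $Z_H$ is a disc of dimension $cd$. Let $(G,\iota)$ be a point over $k$ or $\OO$, and let $f\colon G\to G'=G/\iota(H)$ be the quotient map. The tangent vectors at this point correspond to the elements $\beta\in\Hom(\Fil G',\Lie G)$, in such a way that $\kappa_G=\beta\circ\Fil f$.
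\end{proposition}
\begin{proof}
By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, $H$ is the kernel of an isogeny $\varphi\colon X\to Y$ of $p$-divisible groups over $\OO$. Given $(G,\iota)\in Z_H(R)$, let $P$ be the quotient of $G\times X_R$ by $H_R$, embedded by $x\mapsto(\iota x,-x)$. There are exact sequences of $p$-divisible groups
\begin{equation}\label{eq:two}
0\to G\to P\to Y_R\to0,\qquad 0\to X_R\to P\to G'\to0.
\end{equation}
The composite $X_R\to P\to Y_R$ is $\varphi$, and the composite $G\to P\to G'$ is $f$. Let $P_0$ be the group obtained from $(G_0,\iota_0)$.

Conversely, let $P$ be a deformation of $P_0$ to $R$ to which both maps $X_k\to P_0\to Y_k$ lift. The composite of the lifts is $\varphi$, since this holds over $k$. Each map $P[p^n]\to Y_R[p^n]$ is faithfully flat, by the fibrewise criterion. Hence $G=\ker(P\to Y_R)$ is a $p$-divisible group lifting $G_0$, and $X_R\to P$ restricts to a map $\iota\colon H_R\to G$. The induced map $(G\times X_R)/H_R\to P$ is a morphism of extensions of $Y_R$ by $G$, so it is an isomorphism. Thus $Z_H$ is the functor of such deformations $P$.

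Now let $R'\to R$ be a square-zero thickening and let $P\in Z_H(R)$. Inside $\DD(P)_{R'}$, let $F_-$ be the image of $\Fil X_{R'}$ and let $F_+$ be the preimage of $\Fil Y_{R'}$. Both are direct summands, by \eqref{eq:two}. We have $F_-\subset F_+$ because $\varphi$ is defined over $R'$. The lifts of $P$ to $Z_H(R')$ correspond to the summands $F$ lifting $\Fil P$ such that
\[
F_-\subset F\subset F_+.
\]
These are the lifts of an $R$-point of a Grassmannian of $F_+/F_-$. Therefore $Z_H$ is formally smooth.

Over $R$, the sequences \eqref{eq:two} give $\Fil P/F_-=\Fil G'$ and $F_+/\Fil P=\Lie G$. So the tangent vectors are the classes $\kappa_P$ of the form
\[
\Fil P\to\Fil G'\xrightarrow{\ \beta\ }\Lie G\to\Lie P.
\]
They form a free module of rank $cd$. Applying \eqref{eq:compat} to $G\to P$ gives $\kappa_G=\beta\circ\Fil f$.
\end{proof}

\subsection{Polarizations with a marked kernel}

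\begin{definition}
Let $V$ be a symplectic group scheme over $\OO$. Let $(B_0,\mu_0)$ be a polarized $p$-divisible group of dimension $g$ over $k$, and let $\gamma_0\colon V_k\to\ker\mu_0$ be a symplectic isomorphism. Let $Z_V^{\rm pol}(R)$ be the set of triples $(B,\mu,\gamma)$, where $(B,\mu)$ deforms $(B_0,\mu_0)$ and $\gamma\colon V_R\to\ker\mu$ is a symplectic isomorphism lifting $\gamma_0$.
\end{definition}

\begin{proposition}\label{prop:pol}
The space $Z_V^{\rm pol}$ is a disc of dimension $D$. The tangent vectors at an $\OO$-point $(B,\mu,\gamma)$ correspond to the symmetric maps $\beta\colon(\Lie B)^*\to\Lie B$, in such a way that $\kappa_B=\beta\circ\Fil\mu$.
\end{proposition}
\begin{proof}
Let $Z_V$ be the disc attached to $V_k\to B_0$ by Proposition~\ref{prop:key}. A point of $Z_V(R)$ is the same as a deformation $f\colon B\to B'$ of the isogeny $\mu_0\colon B_0\to B_0^\vee$, together with an isomorphism of group schemes $\gamma\colon V_R\to\ker f$ lifting $\gamma_0$. Define $\gamma^*\colon V_R\to\ker f^\vee$ by $e_f(\gamma x,\gamma^*y)=\langle x,y\rangle_V$, and put
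\[
\tau(f,\gamma)=(-f^\vee,\gamma^*).
\]
Over $k$ this returns $(\mu_0,\gamma_0)$, so $\tau$ maps $Z_V$ to itself. It is an involution, by \eqref{eq:pairing} and because $\langle\,,\rangle_V$ is alternating. Its fixed locus is $Z_V^{\rm pol}$.

As $p$ is odd, we may choose coordinates $t_i$ on $Z_V$ that are eigenvectors for $\tau$ in the cotangent space of the special fibre. Replacing them by $(t_i\pm\tau t_i)/2$, we obtain $\tau t_i=\pm t_i$. The fixed locus is the common zero locus of the coordinates with sign $-1$, so it is a disc.

Consider a tangent vector to $Z_V$ at an $\OO$-point $(B,\mu,\gamma)$ of the fixed locus. We claim that it is tangent to the fixed locus as soon as $\mu$ lifts along it; the converse is clear. We must check that the lift of $\mu$ kills $V_{\OO[\ve]}$ and induces the given pairing on it. Both statements hold modulo $\ve$. They therefore hold over $K[\ve]$, where all finite group schemes are \'etale, and then over $\OO[\ve]$ by flatness. Comparing orders shows that $V_{\OO[\ve]}$ is the whole kernel, which proves the claim.

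By Proposition~\ref{prop:key} and \eqref{eq:sym}, $\mu$ lifts along $\beta$ exactly when the form $\langle(\Fil\mu)x,\beta(\Fil\mu)y\rangle$ is symmetric. Since $\Fil\mu$ has finite cokernel, this says that $\beta$ is symmetric. In particular, the dimension is $D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:law}, \ref{thm:mass} and \ref{thm:hensel}}\label{sec:proofs}

\subsection{Without polarizations}

\begin{proof}[Proof of Theorem~\ref{thm:hensel}(i)]
The lifts of $\iota_0$ to $G$ form the fibre over $G$ of $Z_H(\OO)\to\Def(G_0)(\OO)$. By Proposition~\ref{prop:key}, the differential of this map is $\beta\mapsto\beta\circ\Fil f$. Its determinant is $(\det\Fil f)^d$, whose absolute value is $w(H)^{-d}$ at every point, by \eqref{eq:coker}. Now apply Lemma~\ref{lem:cov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Put $c=h-d$. Over $k$ or $\OO$, every truncated Barsotti--Tate group of level $n$ is the $p^n$-torsion of a $p$-divisible group \cite[Th\'eor\`eme 4.4(e)]{Ill}. Hence $w(H)=Q^{nc}$ for each $H$ in the sum. Fix a special fibre $H_0=G_0[p^n]$, and let $G$ be a random lift of $G_0$. If $H_k\cong H_0$, then a closed immersion $H\to G$ is the same as an isomorphism $H\to G[p^n]$, and likewise over $k$. Summing Theorem~\ref{thm:hensel}(i) over all $\iota_0$ gives
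\[
\#\Aut(H)\cdot\Prob\bigl(G[p^n]\cong H\bigr)=\#\Aut(H_0)\cdot Q^{-ncd}.
\]
Since $\Aut(H)$ embeds in $\mathrm{GL}_h(\Z/p^n\Z)$, these probabilities are bounded below, so there are finitely many $H$. The probabilities add up to $1$, and therefore
\[
\sum_{H\,:\,H_k\cong H_0}\frac1{\#\Aut(H)}=\frac{Q^{ncd}}{\#\Aut(H_0)}.
\]
By \cite[Theorem 1.2]{LZ}, the sum of $1/\#\Aut(H_0)$ over all $H_0$ is independent of $n$. It equals the sum of $q^{-\operatorname{codim}\xi}$ over the Schubert cells $\xi$ of $\Gr(d,h)$, which is $q^{-cd}\,\#\Gr(d,h)(k)$. The total mass is thus $q^{(en-1)cd}\,\#\Gr(d,h)(k)=\#\Gr(d,h)(\OO/p^n\OO)$.
\end{proof}

\subsection{With polarizations}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Take $(B_0,\mu_0)=(A_0[p^\infty],p^n\lambda_0)$ and fix a symplectic isomorphism $\gamma_0\colon V_k\to A_0[p^n]$. Let $(B,\mu,\gamma)$ be a point of $Z_V^{\rm pol}$. The group $\ker\mu$ is killed by $p^n$ and has order $p^{2gn}$, so it equals $B[p^n]$. Hence $\mu=p^n\lambda$ for a principal polarization $\lambda$. We obtain a morphism $Z_V^{\rm pol}\to\Def(A_0)$, whose fibre over $A$ consists of the symplectic isomorphisms $V\to A[p^n]$ lifting $\gamma_0$.

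By Proposition~\ref{prop:pol}, its differential is $\beta\mapsto p^n\beta\circ\Fil\lambda$. In view of \eqref{eq:tangentA}, the Jacobian has absolute value $Q^{-nD}$. By Lemma~\ref{lem:cov}, this is the expected size of the fibre. Summing over $\gamma_0$ gives
\[
\#\Aut(V)\cdot\Prob\bigl(A[p^n]\cong V\bigr)=\#\Aut(A_0[p^n])\cdot Q^{-nD}.\qedhere
\]
\end{proof}

A \emph{symplectic extension} of $H$ by $H^\vee$ is a symplectic group scheme $V$ together with a closed immersion $j\colon H^\vee\to V$ whose image is its own orthogonal complement. The pairing then identifies $V/j(H^\vee)$ with $H$.

Let $(G,\lambda)$ be principally polarized and let $\iota\colon H\to G$ be a closed immersion. Let $f\colon B\to G$ be the dual of the isogeny $G^\vee\to G^\vee/\lambda\iota(H)$, so that $\ker f=H^\vee$. Put $\mu=f^\vee\lambda f$. Then $V(\iota)=\ker\mu$ is a symplectic extension of $H$ by $H^\vee$. The construction can be reversed. If $\mu$ is a polarization of $B$ and $(\ker\mu,j)$ is a symplectic extension, then $\mu$ descends along $f\colon B\to G=B/j(H^\vee)$ to a principal polarization $\lambda$, and $\iota$ is the restriction of $\lambda^{-1}$ to $\ker f^\vee=H$.

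\begin{definition}\label{def:m}
Let $\iota_0\colon H_k\to A_0$ be a closed immersion. Consider the triples $(V,j,\gamma_0)$, where $(V,j)$ is a symplectic extension of $H$ by $H^\vee$ over $\OO$ and $\gamma_0\colon V_k\to V(\iota_0)$ is an isomorphism of symplectic extensions. Define $m(H,\iota_0)$ to be the sum of $1/\#\Aut(V,j,\gamma_0)$ over their isomorphism classes.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:hensel}(ii)]
Fix a triple $(V,j,\gamma_0)$, and let $(B_0,\mu_0)$ be attached to $\iota_0$ as above. By the preceding discussion, $Z_V^{\rm pol}$ parametrizes the lifts $(A,\iota)$ of $(A_0,\iota_0)$ together with an isomorphism of symplectic extensions $V\to V(\iota)$ lifting $\gamma_0$.

We compute the differential of $Z_V^{\rm pol}\to\Def(A_0)$. Proposition~\ref{prop:pol} and \eqref{eq:compat} give $\kappa_G\circ\Fil f=\Lie f\circ\beta\circ\Fil(f^\vee\lambda f)$. Cancelling $\Fil f$, we get
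\[
\kappa_G=\bigl(\Lie f\circ\beta\circ(\Lie f)^\top\bigr)\circ\Fil\lambda.
\]
On symmetric $g\times g$ matrices, the map $\beta\mapsto L\beta L^\top$ has determinant $(\det L)^{g+1}$. Since $\ker f=H^\vee$, \eqref{eq:coker} gives $|\det\Lie f|=w(H)^{-1}$. So the expected size of a fibre is $w(H)^{-g-1}$.

A lift $\iota$ occurs $\#\Aut(V,j,\gamma_0)$ times in the fibre if the triple attached to $\iota$ is isomorphic to $(V,j,\gamma_0)$, and does not occur otherwise. Divide by this number and sum over the triples. The sum is finite, because the number of lifts $\iota$ and the orders of the automorphism groups are bounded.
\end{proof}

\subsection{Nondegenerate families}

Put $G_0=A_0[p^\infty]$. We call a morphism of discs $\mathcal F\to\Def(G_0)$ \emph{nondegenerate} if, for each non-zero $x\in\Fil G_0$, the map $\xi\mapsto\kappa(\xi)x$ from the tangent space of $\mathcal F$ over $k$ to $\Lie G_0$ is surjective. A symmetric matrix can send a given non-zero vector to any vector, so $\Def(A_0)$ is nondegenerate by \eqref{eq:tangentA}. The next result therefore contains the formula of Theorem~\ref{thm:hensel}(iii).

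\begin{proposition}\label{prop:cyclic}
Let $\iota_0\colon H_k\to G_0$ be a closed immersion, and suppose that $\omega_{H^\vee}$ is cyclic. For $G$ drawn from a nondegenerate family $\mathcal F$, the expected number of lifts $H\to G$ of $\iota_0$ is $w(H)^{-g}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:key}, the image of the tangent space of $Z_H$ over $k$ consists of the maps $\Fil G_0\to\Lie G_0$ that vanish on $\ker(\Fil f)$. By \eqref{eq:coker}, this kernel has dimension at most $1$. Nondegeneracy now shows that
\[
TZ_H\oplus T\mathcal F\to T\Def(G_0)
\]
is surjective over $k$. Hence $Z'=Z_H\times_{\Def(G_0)}\mathcal F$ is a disc of the same dimension as $\mathcal F$. At any $\OO$-point of $Z'$ the displayed map is again surjective, by Nakayama's lemma. It follows that the cokernel of $TZ'\to T\mathcal F$ is isomorphic to that of $TZ_H\to T\Def(G_0)$, which has order $w(H)^g$. Apply Lemma~\ref{lem:cov} to $Z'\to\mathcal F$.
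\end{proof}

The module $\omega_{H^\vee}$ is cyclic for $g=1$ by \eqref{eq:coker}, and for groups of order $p$ by the classification recalled in Section~\ref{sec:points}.

\section{Isogenies of type \texorpdfstring{$(p,\dots,p)$}{(p,...,p)}}\label{sec:iso}

Fix a Lagrangian $H_0\subset A_0[p]$. Put $G_0=A_0[p^\infty]$ and $G_0'=G_0/H_0$. The polarization $p\lambda_0$ descends to a principal polarization of $G_0'$. Let $Z=\Spf\mathcal R$ be the deformation space of the isogeny $f\colon G_0\to G_0'$ together with both principal polarizations. Taking schematic closures, we see that Theorem~\ref{thm:iso} asks for the expected size of a fibre of $Z(\OO)\to\Def(A_0)(\OO)$.

\subsection{The local model}

We recall the construction of \cite{dJ,RZ}, since we need a particular normalization. The modules $\Lambda=\DD(G)$ and $\Lambda'=\DD(G')$ carry perfect alternating forms. The map $\alpha=\DD(f)$ and its adjoint $\alpha'$ satisfy $\alpha\alpha'=p$ and $\alpha'\alpha=p$, and both have rank $g$ over $k$. A \emph{frame} is a pair of symplectic bases $(x_i,y_i)$ of $\Lambda$ and $(x_i',y_i')$ of $\Lambda'$ such that
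\[
\alpha x_i=x_i',\qquad \alpha y_i=py_i'.
\]
To construct one, choose a Lagrangian $L\subset\Lambda$ that is complementary to $\ker\alpha$ over $k$, with a basis $x_i$. Then the $x_i'=\alpha x_i$ span a Lagrangian in $\Lambda'$. Choose a Lagrangian complement $L'$, with dual basis $y_i'$, and put $y_i=\alpha'y_i'$. Every frame arises in this way. Since Lagrangian Grassmannians are smooth, frames lift along surjections of complete local rings.

Over $k$, put $F_0=\Fil G_0$ and $F_0'=\Fil G_0'$. The isogeny $G_0'\to G_0$ that induces $\alpha'$ has kernel $G_0[p]/H_0\cong H_0^\vee$. So \eqref{eq:coker} gives
\[
\dim\alpha'F_0'=v,\qquad \dim\alpha F_0=u,\qquad\text{where } u=g-t-v.
\]
For any two Lagrangians in a symplectic vector space there is a symplectic basis in which both are coordinate subspaces. We may therefore choose $L$ and $L'$ so that
\[
F_0=(F_0\cap L)\oplus(F_0\cap\ker\alpha),\qquad F_0'=(F_0'\cap\alpha L)\oplus(F_0'\cap L').
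\]
Here $\alpha L=\ker\alpha'$, and the subspaces $\alpha(F_0\cap L)\subset F_0'\cap\alpha L$ have dimensions $u$ and $u+t$. Choose the basis $x_i$ adapted to this flag. Splitting $\{1,\dots,g\}$ into consecutive blocks $I_1,I_2,I_3$ of sizes $u,t,v$, we obtain
\begin{equation}\label{eq:F0}
F_0=\langle x_{I_1},y_{I_2},y_{I_3}\rangle,\qquad F_0'=\langle x'_{I_1},x'_{I_2},y'_{I_3}\rangle.
\end{equation}

Let $\mathcal R_1=\mathcal R/(\pi,\mathfrak m^2)$, where $\mathfrak m$ is the maximal ideal. The crystal identifies $\Lambda$ and $\Lambda'$ over $\mathcal R_1$ with the base changes of their special fibres. Extend our frame to $\mathcal R_1$ by this identification, and then lift it to $\mathcal R$. Let $\mathcal M$ be the $\OO$-scheme of pairs of Lagrangians $(F,F')$ in the standard framed modules with $\alpha F\subset F'$, and let $\widehat{\mathcal M}$ be its completion at $(F_0,F_0')$. The Hodge filtrations define a morphism $\phi\colon Z\to\widehat{\mathcal M}$.

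\begin{lemma}
The morphism $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
By the Grothendieck--Messing theorem and the choice of frame over $\mathcal R_1$, $\phi$ is bijective on $k[\ve]$-points. Let $R'\to R$ be a surjection with kernel of length one, and let $z\in Z(R)$. The frame at $z$ lifts to a frame of the crystals evaluated at $R'$. So if $\phi(z)$ lifts to $R'$, then $z$ does too. In that case the lifts of $z$ and of $\phi(z)$ are torsors under the two tangent spaces, and $\phi$ matches them bijectively. Induct on the length of $R'$.
\end{proof}

Let $\mathcal D$ be the disc of Lagrangians $F$ lifting $F_0$. At an $\OO$-point of $\mathcal M$, the module $F'$ is the saturation of $\alpha F$. Hence $Z(\OO)$ is identified with the open set
\[
\Omega=\{F\in\mathcal D(\OO):\text{the saturation of $\alpha F$ reduces to $F_0'$}\}.
\]
As $F'$ depends algebraically on $F$ over $K$, the resulting map $\Psi\colon\Omega\to\Def(A_0)(\OO)$ is $K$-analytic.

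\begin{proposition}\label{prop:unit}
The Jacobian determinant of $\Psi$ is a unit at every point.
\end{proposition}
\begin{proof}
Let $z\in Z(\OO)$, and identify $T=T_zZ$ with $T_{\phi(z)}\mathcal M$. This is a free $\OO$-module. The frame at $z$ identifies the tangent modules of $\mathcal D$ and of $\Def(A_0)$, since both are the module \eqref{eq:tangentA}. Let $\rho$ and $\kappa$ be the maps from $T$ to this module induced by $Z\to\mathcal D$ and by $Z\to\Def(A_0)$. The map $\rho$ is an isomorphism over $K$, and $d\Psi=\kappa\rho^{-1}$.

A vector $\xi\in T$ gives two frames over $\OO[\ve]$. One is pulled back from $\mathcal R$. The other extends the frame at $z$ by means of the crystal. In the first frame, the Hodge filtrations define the tangent vector $\xi$ to $\mathcal M$. In the second they define a vector $\xi'\in T$, and $\rho(\xi')=\kappa(\xi)$ by the definition of $\kappa$.

The two frames differ by an automorphism $1+\ve C$ of $(\Lambda,\Lambda',\alpha)$ that preserves the forms. Modulo $\pi$ they agree, because the map $\mathcal R\to k[\ve]$ given by $\xi$ factors through $\mathcal R_1$. So $C=\pi C'$. The conditions on $C$ are linear and $\OO$ is a domain, so $1+\ve C'$ is also such an automorphism. It moves $\phi(z)$ by some vector $\eta\in T$, and $\xi'=\xi+\pi\eta$. Thus $\rho^{-1}\kappa$ preserves $T$ and is the identity modulo $\pi$. Its determinant is a unit.
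\end{proof}

\subsection{The volume of the local model}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Lemma~\ref{lem:cov} and Proposition~\ref{prop:unit}, the expectation is the measure of $\Omega$. By \eqref{eq:F0}, each $F\in\mathcal D(\OO)$ has a unique basis of the form
\[
X_i=x_i+\sum_{l\in I_1}\sigma_{il}y_l+\sum_{j\notin I_1}\theta_{ij}x_j\quad(i\in I_1),\qquad
Y_j=y_j-\sum_{i\in I_1}\theta_{ij}y_i+\sum_{l\notin I_1}U_{jl}x_l\quad(j\notin I_1).
\]
Here $\sigma$ and $U$ are symmetric, and $\sigma,\theta,U$ are otherwise arbitrary matrices over $\pi\OO$. Put $\tilde y_j=y_j'-\sum_i\theta_{ij}y_i'$. Then
\[
\alpha X_i\equiv x_i',\quad \tilde y_j\equiv y_j'\pmod\pi,\qquad \alpha Y_j=\sum_{l\notin I_1}U_{jl}x_l'+p\tilde y_j.
\]
So $F\in\Omega$ exactly when the saturated span of the $\alpha Y_j$ reduces to $\langle x'_{I_2},y'_{I_3}\rangle$. Write $U$ in blocks $S,S_1,S_1^\top,S_2$ according to $I_2$ and $I_3$. In the coordinates $(x'_{I_2},\tilde y_{I_3}\mid x'_{I_3},\tilde y_{I_2})$, the $\alpha Y_j$ are the rows of
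\[
\left(\begin{array}{cc|cc}S&0&S_1&p\\ S_1^\top&p&S_2&0\end{array}\right).
\]
The condition is that the left half be invertible over $K$, and that its inverse times the right half,
\[
\begin{pmatrix}S^{-1}S_1&pS^{-1}\\ p^{-1}(S_2-S_1^\top S^{-1}S_1)&-S_1^\top S^{-1}\end{pmatrix},
\]
have entries in $\pi\OO$. Fix $S$ with $pS^{-1}\in\pi\Sym_t(\OO)$. The condition on the $t\times v$ matrix $S_1$ holds with probability $|\det S|^v$. When it holds, $S_1^\top S^{-1}S_1$ lies in $\pi\Sym_v(\OO)$, so the condition on $S_2$ holds with probability $Q^{-v(v+1)/2}$. Integrating over $S$ proves the theorem.
\end{proof}

\begin{remark}
For $g=1$, the pair $(t,v)$ is $(0,0)$, $(0,1)$ or $(1,0)$ according as $H_0$ is multiplicative, \'etale or $\alpha_p$. This gives the values stated in the introduction. For any $g$, we have $v=0$ only when $H_0$ is the kernel of Frobenius. Hence, for fixed $k$ and $A_0$, the expected number of all rational $(p,\dots,p)$-isogenies tends to $1$ as $e\to\infty$.
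\end{remark}

\section{\texorpdfstring{$p$}{p}-power torsion over \texorpdfstring{$K$}{K}}\label{sec:points}

\subsection{Points of order \texorpdfstring{$p$}{p}}

By Oort and Tate \cite{OT}, the group schemes of order $p$ over $\OO$ are classified by the divisors $b$ of $p$ in $\OO$, up to $(p-1)$-th powers of units. The scheme attached to $b$ is $H=\Spec\OO[x]/(x^p-bx)$. It has $\omega_H\cong\OO/b$ and $\omega_{H^\vee}\cong\OO/(p/b)$, and $\Aut(H)=\F_p^\times$.

\begin{proof}[Proof of Theorem~\ref{thm:points}(i)]
The group $H$ has a non-zero $K$-point exactly when $b$ is a $(p-1)$-th power, and then $\Aut(H)$ permutes these points simply transitively. So there is one such pointed group $H_i$ for each $i$ with $0\leq i\leq e$ and $i\equiv e\pmod{p-1}$. It is given by $b=\pi^{e-i}$, and $w(H_i)=q^i$. Taking closures, the points of order $p$ in $A(K)$ correspond bijectively to the closed immersions $H_i\to A$, for all $i$. By Proposition~\ref{prop:cyclic}, their expected number is
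\[
\sum_i q^{-gi}\bigl(\#\Hom(H_{i,k},A_0)-1\bigr).
\]
For $i=e$ we have $H_i=\Z/p\Z$, and there are $p^r$ homomorphisms. For $0<i<e$ we have $H_{i,k}=\alpha_p$, and there are $q^a$. The value $i=0$ occurs when $p-1$ divides $e$. In that case $H_i^\vee$ is \'etale with generic fibre $\mu_p$, and the self-duality of $A_0[p]$ gives $p^s$ homomorphisms. If $p-1$ does not divide $e$, then $\mu_p$ is ramified and $s=0$.
\end{proof}

\subsection{Lifting a group of rational points}

\begin{proposition}\label{prop:constant}
Let $K$ be arbitrary and let $H\subset A_0(k)$ be a $p$-subgroup. The expected number of homomorphisms $H\to A(K)$ lifting the inclusion is
\[
\#\Hom(\wedge^2H,K^\times)\cdot\left(\frac{\#\wedge^2H}{(\#H)^g}\right)^{[K:\Q_p]}.
\]
\end{proposition}
\begin{proof}
View $H$ as a constant group scheme, so that $w(H)=(\#H)^{[K:\Q_p]}$. We compute $m(H,\iota_0)$. Write $H=\bigoplus_i(\Z/n_i\Z)h_i$ with $n_1\mid n_2\mid\cdots$, so that $\wedge^2H\cong\bigoplus_{i<l}\Z/n_i\Z$.

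Let $V$ be a symplectic extension of $H$ by $H^\vee$ over any base. Locally for the flat topology, choose lifts $z_i\in V$ of the $h_i$, and put $c_{il}=\langle z_i,z_l\rangle$. Then $n_iz_i\in H^\vee$ is the character $\chi_i\colon h_l\mapsto c_{il}^{n_i}$, so $c_{il}\in\mu_{n_in_l}$. The $c_{il}$ with $i<l$ determine $(V,(z_i))$ up to unique isomorphism. All values occur: adjoin to $H^\vee$ generators $z_i$ with the relations $n_iz_i=\chi_i$, declare $H^\vee$ isotropic, and set $\langle\chi,z_l\rangle=\chi(h_l)$ and $\langle z_i,z_l\rangle=c_{il}$. This pairing respects the relations and is perfect.

Replacing $z_i$ by $z_i+\psi_i$, with $\psi_i\in H^\vee$, multiplies $c_{il}$ by $\psi_i(h_l)/\psi_l(h_i)$. The stack of symplectic extensions is therefore
\[
\prod_iB\mu_{n_i}\times\prod_{i<l}\bigl[\mu_{n_in_l}/(\mu_{n_l}\times\mu_{n_i})\bigr]
\ \cong\ \prod_iB\mu_{n_i}\times\prod_{i<l}\bigl(\mu_{n_i}\times B\mu_{n_i}\bigr).
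\]
The isomorphism holds because $\mu_{n_l}\times\mu_{n_i}$ is the product of $\mu_{n_l}$, which acts freely, and the diagonal $\mu_{n_i}$, which acts trivially.

Over the perfect field $k$ this stack has a single object, without non-trivial automorphisms. So $\gamma_0$ exists and is unique. Over $\OO$, Kummer theory shows that $B\mu_n$ has mass $\#(\OO^\times/\OO^{\times n})/\#\mu_n(K)=n^{[K:\Q_p]}$ when $n$ is a power of $p$. Hence
\[
m(H,\iota_0)=\#\Hom(\wedge^2H,K^\times)\cdot(\#H\cdot\#\wedge^2H)^{[K:\Q_p]},
\]
and Theorem~\ref{thm:hensel}(ii) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}(ii)]
When $e<p-1$, only $i=e$ occurs in the proof of part (i). So no point of order $p$ reduces to zero, and $A(K)[p^\infty]$ maps isomorphically onto a subgroup $\Gamma\subset A_0(k)$. The inclusion of $H$ has one lift if $H\subset\Gamma$, and none otherwise. As $K$ contains no primitive $p$-th root of unity, Proposition~\ref{prop:constant} gives the first formula.

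In the lattice of subgroups of an abelian $p$-group, the M\"obius function of $H\subset H'$ is $(-1)^jp^{j(j-1)/2}$ if $H'/H\cong\F_p^j$, and is zero otherwise. The full distribution of $\Gamma$ is thus
\[
\Prob(\Gamma=H)=\sum_{j\geq0}(-1)^jp^{j(j-1)/2}\sum_{\substack{H\subset H'\subset A_0(k)\\ H'/H\cong\F_p^j}}\left(\frac{\#\wedge^2H'}{(\#H')^g}\right)^{[K:\Q_p]}.
\]
The second formula is the case $H=0$.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Moments over an arbitrary \texorpdfstring{$p$}{p}-adic field}

Let $M$ be a $\Gal(\overline K/K)$-module of $p$-power order. A \emph{model} of $M$ is a finite group scheme $H$ over $\OO$ with an isomorphism $H(\overline K)\cong M$.

\begin{corollary}\label{cor:moments}
We have
\[
\EE\bigl[\#\Inj_{\Gal(\overline K/K)}(M,A(\overline K))\bigr]=\sum_H\ \sum_{\iota_0}\frac{m(H,\iota_0)}{w(H)^{g+1}},
\]
where $H$ runs over the isomorphism classes of models of $M$, and $\iota_0$ over the closed immersions $H_k\to A_0$. For $M$ with trivial action, these numbers determine the distribution of $A(K)[p^\infty]$.
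\end{corollary}
\begin{proof}
An injection of $M$ extends to a closed immersion of exactly one model, namely the closure of its image. So the formula follows from Theorem~\ref{thm:hensel}(ii). The kernel of reduction modulo $p$ on $A(\OO)$ is torsion-free, so only finitely many groups can occur as $A(K)[p^\infty]$. Ordering them by size, the matrix $(\#\Inj(M,M'))$ is triangular with non-zero diagonal, and can be inverted.
\end{proof}

For $e\geq p-1$ we do not evaluate this sum in closed form for every $M$. When $e$ is large, listing the models is difficult even for cyclic $M$; see \cite{MRT}.

\subsection{Jacobians of random curves}

\begin{corollary}\label{cor:curves}
Theorem~\ref{thm:hensel}(iii) and Theorem~\ref{thm:points}(i) remain true when $A$ is the Jacobian of
\begin{enumerate}[label=(\roman*)]
\item a random lift of a smooth projective geometrically connected curve $C_0/k$ of genus $g\geq2$, or
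\item the curve $y^2=f(x)$, where $f\in\OO[x]$ is a random monic lift of a monic squarefree polynomial of degree $2g+1$ over $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both results were deduced from Proposition~\ref{prop:cyclic}, so it is enough to show that these families are nondegenerate. Let $C_0$ be the special fibre, and let $x\in H^0(C_0,\Omega^1)$ be non-zero. The map $\xi\mapsto\kappa(\xi)x$ is the cup product $H^1(C_0,\mathcal T)\to H^1(C_0,\mathcal O_{C_0})$ with $x$, where $\mathcal T$ is the tangent sheaf. Its Serre dual is multiplication by $x$ from differentials to quadratic differentials, which is injective. This proves (i).

In (ii), the tangent space of the family maps onto the part of $H^1(C_0,\mathcal T)$ fixed by the hyperelliptic involution. Since $p$ is odd, this part is dual to the invariant quadratic differentials. A product of two regular differentials is invariant, so the same argument applies.
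\end{proof}

\end{document}
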